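\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{mydef}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{cond}{Assumption}
\def\bu{\boldsymbol{u}}
\def\dv{\operatorname{div}}
\def\dm{\,d\mathfrak{m}}
\def\cR{\mathcal{R}}
\def\cV{\mathcal{V}}
\def\cD{\mathcal{D}}

\title{Regularity up to the Center for Expanding Solutions to the Free Boundary Spherically Symmetric Navier-Stokes-Poisson Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study radial motions of a gaseous star with constant viscosity and pressure $\rho^\gamma$, $\gamma\in(\frac65,\frac43]$. Below the Lane-Emden threshold, Cao constructed global weak solutions and left open their regularity at the center. We show that every finite energy datum below this threshold has a global weak solution which is regular in the whole star after a finite time. From then on its velocity is Lipschitz and its maximal density is of order $t^{-1/\gamma}$. For $\gamma=\frac43$ and any viscosity, we prove that every small perturbation of a Lane-Emden star which does not increase the mass generates a unique global regular solution. For $\gamma<\frac43$, the same holds for perturbations below the threshold, under a bound on the central density which disappears as $\gamma\to\frac43$. In these cases the strong instability of the Lane-Emden stars becomes unconditional.
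\end{abstract}

\tableofcontents

\section{Introduction}
A viscous polytropic gas moving under its own gravity obeys the Navier-Stokes-Poisson equations
\begin{equation}\label{nsp}
\begin{cases}
\partial_t\rho+\dv(\rho\bu)=0,\\
\partial_t(\rho\bu)+\dv(\rho\bu\otimes\bu)+\nabla\rho^\gamma=\varepsilon\Delta\bu+(\eta+\frac13\varepsilon)\nabla\dv\bu-\rho\nabla\varPhi,\\
\Delta\varPhi=4\pi\rho
\end{cases}
\end{equation}
in three space dimensions. The viscosities $\varepsilon,\eta\ge0$ are constants. For radial flows they enter only through $\nu:=\eta+\frac43\varepsilon$, which we assume positive.

For $\gamma\in(\frac65,2)$ and $\mu>0$, the Lane-Emden star $(\rho_\mu,0)$ is the radial steady state with central density $\mu$. Its radius, mass and energy are
\[
R_\mu=R_1\mu^{\frac{\gamma-2}2},\qquad M_\mu=M_1\mu^{\frac{3\gamma-4}2},\qquad E_\mu=E_1\mu^{\frac{5\gamma-6}2}.
\]
When $\gamma=\frac43$, all these stars have zero energy and the same mass $M_{ch}$.

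Local strong solutions of the radial free boundary problem were constructed by Jang \cite{J}. Luo, Xin and Zeng \cite{LXZ} obtained global strong solutions near $\rho_\mu$ for $\frac43<\gamma<2$, where the star is stable. For $\frac65<\gamma<\frac43$, Jang and Tice \cite{JT} proved nonlinear instability. These works impose zero normal stress, which agrees with the boundary condition used below when $\varepsilon=0$. For $\gamma=\frac43$, global strong solutions are also known near linearly expanding homologous solutions \cite{Liu2,Cao2}.

For $\gamma\in(\frac65,\frac43]$, Kong and Li \cite{KL} constructed global weak solutions of small mass. Cheng, Cheng and Lin \cite{CCL} found the threshold given by the Lane-Emden stars in the inviscid problem. Cao \cite{Cao} then proved the existence of global weak solutions to \eqref{nsp} below this threshold, and this is the work closest to ours. The derivative estimates in \cite{KL,Cao} hold only away from the center. The existence of strong solutions is left open in \cite{Cao}, so the strong instability statement there is conditional.

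The center is a serious obstacle even without gravity. The radial weak solutions of Hoff \cite{H1} and of Jiang and Zhang \cite{JZ} come with no pointwise bound on the density there. Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} showed that smooth radial solutions can implode for suitable $\gamma<1+\frac2{\sqrt3}$. Global regularity is known for small energy, see Huang, Li and Xin \cite{HLX} and, with a free boundary, Liu \cite{Liu1}. Large data results such as \cite{FHL} use density-dependent viscosities.

We strengthen the existence theorem of \cite{Cao} by proving regularity up to the center. The main tool is a regularity criterion which requires neither an initial bound on the density nor small internal energy. The first feature allows us to regain regularity after possible singularities, as Leray \cite{Le} did for incompressible fluids. The second allows us to start near a Lane-Emden star.

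\section{Formulation and main results}
Let $\bu=u(r,t)\frac{\boldsymbol x}r$ with $r=|\boldsymbol x|$, and let the star occupy $\Omega_t=\{r<a(t)\}$. We write $dV=4\pi r^2dr$, and $\dv\psi=\partial_r\psi+\frac{2\psi}r$ for a function $\psi(r)$. Integrals in $dV$ are over $\Omega_t$. Set
\[
p=\rho^\gamma,\qquad\Theta=\dv u,\qquad\sigma=p-\nu\Theta,\qquad g=\partial_r\varPhi=\frac{4\pi}{r^2}\int_0^r\rho s^2ds .
\]
With a dot denoting $\partial_t+u\partial_r$, the problem of \cite{KL,Cao} is
\begin{equation}\label{rad}
\begin{gathered}
\dot\rho+\rho\Theta=0,\qquad\rho(\dot u+g)+\partial_r\sigma=0,\\
u(0,t)=0,\qquad\sigma(a(t),t)=0,\qquad a'(t)=u(a(t),t).
\end{gathered}
\end{equation}
Let $M$ be the total mass. For $x\in(0,M]$, let $r(x,t)$ be the smallest radius enclosing the mass $x$. In the Lagrangian coordinates $(x,t)$, the dot is $\partial_t$ and $g=x/r^2$.

\begin{mydef}[global weak solutions]
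A triple $(\rho,u,a)$ with $\rho\ge0$ is a global weak solution if, for every $T>0$,
\[
\rho\in L^\infty(0,T;L^\gamma(\Omega_t)),\quad\sqrt\rho\,u\in L^\infty(0,T;L^2(\Omega_t)),\quad\bu\in L^2(0,T;H^1(\Omega_t)),\quad a\in H^1(0,T),
\]
if $a'=u(a,t)$ and $a(0)=a_0$, and if
\begin{gather}
\int\rho_0\varphi(\cdot,0)\,dV+\int_0^\infty\!\!\int\rho(\partial_t\varphi+u\partial_r\varphi)\,dVdt=0,\label{wmass}\\
\int\rho_0u_0\psi(\cdot,0)\,dV+\int_0^\infty\!\!\int\big(\rho u(\partial_t\psi+u\partial_r\psi)-\rho g\psi+\sigma\dv\psi\big)\,dVdt=0\label{wmom}
\end{gather}
for all $\varphi,\psi\in C^1_c([0,\infty)^2)$ with $\psi(0,t)=0$.
\end{mydef}
Since $\psi$ need not vanish at $r=a(t)$, \eqref{wmom} contains the boundary condition for $\sigma$.

\begin{mydef}[regular solutions]\label{defreg}
A weak solution is regular on $[t_1,t_2]$ if, on this interval, $\rho$ is bounded, $\partial_tr(x,t)=u(r(x,t),t)$,
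\[
\bu\in L^\infty_tH^1(\Omega_t),\quad\sigma\in L^2_tH^1_0(\Omega_t),\quad\sqrt\rho\,\dot u\in L^2_tL^2(\Omega_t),\quad(t-t_1)^{\frac14}\int_0^{a(t)}|\partial_r\sigma|\,dr\in L^2_t,
\]
and the momentum equation holds almost everywhere.
\end{mydef}
The average of $\Theta$ over the ball of radius $r$ is $3u/r$. Hence $\|\nabla\bu\|_{L^\infty}\le C\|\Theta\|_{L^\infty}$, and a regular solution has $\nabla\bu\in L^1(t_1,t_2;L^\infty(\Omega_t))$.

Define
\[
K=\frac12\int\rho u^2dV,\quad P=\int p\,dV,\quad W=\int\rho\,rg\,dV,\quad E=K+\frac P{\gamma-1}-W,\quad Q=3P-W,
\]
and $E_0=E(\rho_0,u_0)$. The following condition is equivalent to Assumption 1 of \cite{Cao}, see Section \ref{secvar}.
\begin{cond}\label{A}
If $\gamma=\frac43$, then $M<M_{ch}$. If $\gamma\in(\frac65,\frac43)$, then $Q(\rho_0)>0$ and $E_0$ is less than the energy of the Lane-Emden star of mass $M$.
\end{cond}
We always assume
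\begin{equation}\label{F}
\rho_0>0\text{ a.e. in }\Omega_0,\qquad\rho_0\in L^\gamma(\Omega_0),\qquad\sqrt{\rho_0}\,u_0\in L^2(\Omega_0),
\end{equation}
and sometimes also
\begin{equation}\label{S}
\rho_0\in L^\infty(\Omega_0),\qquad\bu_0\in H^1(\Omega_0).
\end{equation}

\begin{theorem}[Global existence and eventual regularity]\label{T1}
Let $\gamma\in(\frac65,\frac43]$ and $\nu>0$, and let the data satisfy \eqref{F} and Assumption \ref{A}. There is a global weak solution with the following properties, where $T_*$ and $C$ depend only on $\gamma,\nu,M,E_0,a_0$.

I. For a.e. $t$, we have $E(t)+\nu\int_0^t\!\int\Theta^2dVdt'\le E_0$ and
\begin{equation}\label{rates}
0\le E(t)\le C(1+t)^{-\frac{\gamma-1}\gamma},\qquad C^{-1}(1+t)^{\frac1{3\gamma}}\le a(t)\le C(1+t)^{\frac1{3\gamma}}.
\end{equation}

II. The solution is regular on $[T_*,T]$ for every $T>T_*$, and
\[
C^{-1}t^{-\frac1\gamma}\le\|\rho(t)\|_{L^\infty}\le Ct^{-\frac1\gamma}\qquad\text{for }t\ge T_*.
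\]

III. If \eqref{S} holds, the solution is also regular on some interval $[0,T_0]$, $T_0>0$. Moreover, $\sigma$ has zero trace at $r=a(t)$ for a.e. $t>0$, and so does $\rho$ if $\rho_0(r)\to0$ as $r\to a_0$.
\end{theorem}

This contains \cite[Theorem 2.1]{Cao}, and it needs no derivative of $\rho_0$ and no compatibility condition. The next theorem removes the interval $[T_0,T_*]$. We call the data \emph{$\delta$-close to $\rho_\mu$} if
\[
\|\rho_0-\rho_\mu\|_{L^\infty(\mathbb R^3)}+|a_0-R_\mu|+\|\bu_0\|_{H^1(\Omega_0)}\le\delta.
\]

\begin{theorem}[Global regular solutions]\label{T2}
Fix $\gamma_0\in(\frac65,\frac43)$, let $\gamma\in[\gamma_0,\frac43]$, and assume \eqref{F} and \eqref{S}. There are positive constants $\delta=\delta(\gamma,\mu,\nu)$, $c_*=c_*(\gamma_0)$ and $\nu_*=\nu_*(\gamma,\rho_0,u_0)$ with the following property. Suppose that one of these conditions holds:

I. $\gamma=\frac43$, $\mu$ and $\nu$ are arbitrary, $M\le M_{ch}$, and the data are $\delta$-close to $\rho_\mu$;

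II. $\gamma<\frac43$, Assumption \ref{A} holds, the data are $\delta$-close to $\rho_\mu$, and
\begin{equation}\label{Re}
(4-3\gamma)^{\frac1{24}}\mu^{\gamma-\frac12}\le c_*\nu;
\end{equation}

III. Assumption \ref{A} holds and $\nu\ge\nu_*$.

\noindent Then there is exactly one global solution which is regular on every interval $[0,T]$. Its density is bounded uniformly in time. Under Assumption \ref{A}, it has all the properties in Theorem \ref{T1}. If $\rho_0^k\in H^1(\Omega_0)$ for some $k\in(0,\gamma]$, then it is a strong solution: for every $T$,
\begin{equation}\label{strong}
\rho^k\in L^\infty(0,T;H^1(\Omega_t)),\qquad\bu\in L^2(0,T;H^2(\Omega_t)).
\end{equation}
\end{theorem}

For $0<\lambda<1$, Assumption \ref{A} is satisfied by $(\lambda\rho_\mu,0)$ if $\gamma=\frac43$, and by $(\lambda^3\rho_\mu(\lambda\,\cdot),0)$ if $\gamma<\frac43$ \cite{CCL}. Letting $\lambda\to1$, we obtain the following.

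\begin{cor}[Unconditional strong instability]
Let $\gamma=\frac43$, or let $\gamma\in[\gamma_0,\frac43)$ and \eqref{Re} hold. Arbitrarily close to $\rho_\mu$ there are data whose solution is global and strong, with $a(t)\approx t^{1/(3\gamma)}$ and $\|\rho(t)\|_{L^\infty}\approx t^{-1/\gamma}$ as $t\to\infty$.
\end{cor}

\begin{rmk}
We do not prove that $[T_0,T_*]$ is free of singularities for all data in Theorem \ref{T1}. In view of \cite{MRRS}, we do not expect this to be true. We also do not know whether \eqref{Re} can be removed. Theorem \ref{T1} concerns the solution that we construct. If that solution passes through a singularity, we do not exclude that a vacuum ball opens at the center; the estimates in part II then hold across this ball.
\end{rmk}

\begin{rmk}
For $\gamma<\frac43$, the rate \eqref{rates} differs from the rate $t^{1/3}$ stated in \cite[Theorem 2.3]{Cao}. The lower bound there relies on $\inf_tQ(\rho(t))>0$, which fails because $Q\le E\to0$. In fact, $|(a^{3/2})'|\le C\|\Theta\|_{L^2}$ and the finiteness of the total dissipation already force $a(t)=o(t^{1/3})$.
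\end{rmk}

The proofs rest on a decay estimate for the energy in small balls around the center, which we iterate in the manner of Caffarelli, Kohn and Nirenberg \cite{CKN}. The difficulty is the flux of internal energy, which is not small at any scale. We handle it with a virial identity on balls that move with the gas. Up to a time derivative and an integrable error, this identity shows that such balls cannot shrink, so that the flux has a favorable sign.

Section \ref{secvar} recalls the variational facts. Section \ref{secex} contains the construction, the regularity criterion and the proof of Theorem \ref{T2}. In Section \ref{secrate} we prove the decay of the energy and Theorem \ref{T1}.

\section{Variational methods}\label{secvar}
\begin{lem}[{\cite[Theorems 3.1 and 4.2]{CCL}}]\label{CCL}
If $\gamma=\frac43$, every nonnegative $\rho\in L^1\cap L^\gamma(\mathbb R^3)$ satisfies $W\le3(M/M_{ch})^{2/3}P$. If $\gamma\in(\frac65,\frac43)$, then $Q(\rho_\mu)=0$, and $\rho_\mu$ minimizes
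\[
S_\mu=\frac P{\gamma-1}-W+\frac{M_\mu}{R_\mu}M
\]
among the nonzero, nonnegative $\rho\in L^1\cap L^\gamma(\mathbb R^3)$ with $Q(\rho)=0$.
\end{lem}

Let $\gamma<\frac43$. Given $M$, choose $\mu$ with $M_\mu=M$ and put $\bar P=P(\rho_\mu)$, so that $E_\mu=\frac{4-3\gamma}{\gamma-1}\bar P$. The invariant set of \cite{CCL,Cao} is the union over $\mu'>0$ of the sets
\[
\Big\{Q>0,\ E+\frac{M_{\mu'}}{R_{\mu'}}M<S_{\mu'}(\rho_{\mu'})\Big\}.
\]
We have $S_{\mu'}(\rho_{\mu'})\le S_{\mu'}(\rho_\mu)$, with equality for $\mu'=\mu$. So this union is the set described in Assumption \ref{A}.

Next, let $\rho$ have mass $M$. The density $\lambda^3\rho(\lambda\,\cdot)$ has $Q=0$ when $\lambda^{4-3\gamma}=3P/W$. Lemma \ref{CCL} then gives $\lambda^{3\gamma-3}P\ge\bar P$, that is,
\begin{equation}\label{HLS}
W\le3P(P/\bar P)^{q},\qquad q=\frac{4-3\gamma}{3\gamma-3}.
\end{equation}

\begin{cor}\label{trap}
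Under Assumption \ref{A}, there are $E_*>E_0$ and $\kappa<1$, depending only on $\gamma,M,E_0$, with the following property. Let $\rho(t)$ be densities of mass $M$ such that $P(\rho(t))$ is continuous, $P(\rho(0))\le P(\rho_0)$ and $E(\rho(t),0)\le E_*$. Then $W(\rho(t))\le3\kappa P(\rho(t))$. If $\gamma<\frac43$, then also $P(\rho(t))<\bar P$.
\end{cor}
\begin{proof}
For $\gamma=\frac43$, this is Lemma \ref{CCL}. For $\gamma<\frac43$, take $E_*=\frac12(E_0+E_\mu)$. Since $E=K+Q+\frac{4-3\gamma}{\gamma-1}P$, we have $P(\rho_0)<\bar P$. The function $f(y)=\frac y{\gamma-1}-3y(y/\bar P)^q$ increases strictly on $[0,\bar P]$ from $0$ to $E_\mu$. By \eqref{HLS}, $f(P(\rho(t)))\le E_*$. By continuity, $P(\rho(t))\le f^{-1}(E_*)<\bar P$, and \eqref{HLS} gives the claim.
\end{proof}

\section{Existence and regularity of global solutions}\label{secex}
The transformation
\begin{equation}\label{scale}
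(\rho,u)\mapsto\big(\lambda\rho,\lambda^{\frac{\gamma-1}2}u\big)\big(\lambda^{1-\frac\gamma2}r,\lambda^{\frac12}t\big)
\end{equation}
replaces $\nu$ by $\lambda^{\gamma-1/2}\nu$ and $\rho_\mu$ by $\rho_{\lambda\mu}$. It preserves Assumption \ref{A} and \eqref{Re}. From now on we therefore take $\nu=1$.

We use a staggered Lagrangian difference scheme of the classical type, compare \cite{CK}. Let $h=M/n$ and $x_i=ih$. The unknowns are radii $0<r_1(t)<\dots<r_n(t)=a(t)$, and $r_0=0$. On the cell $(x_{i-1},x_i]$, put $v=v_i=\frac{4\pi}{3h}(r_i^3-r_{i-1}^3)$. For all $x\in(0,M]$, define
\[
V=\frac{4\pi}3r^3=\int_0^xv\,dy,\qquad u=\dot r,\qquad\rho=\frac1v,\qquad p=v^{-\gamma},\qquad\Theta=\frac{\dot v}v,\qquad\sigma=p-\Theta .
\]
We regard these as functions of either $x$ or $r$. Then $dV=v\,dx$, and $\Theta=\dv u$ holds exactly. Let $\sigma_i$ be the value of $\sigma$ on the $i$-th cell, and $\sigma_{n+1}=0$. The approximate problem is the system of ordinary differential equations
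\begin{equation}\label{ode}
h(\ddot r_i+g_i)=4\pi r_i^2(\sigma_i-\sigma_{i+1}),\qquad g_i=\frac{x_i-h/2}{r_i^2},\qquad1\le i\le n.
\end{equation}
Let $\mathfrak m=h\sum_{i=1}^n\delta_{x_i}$. Summation gives
\begin{equation}\label{test}
\sigma(x)=\int_{[x,M]}\frac{\dot u+g}{4\pi r^2}\dm,\qquad\int\sigma\dv\psi\,dV=\int(\dot u+g)\psi\dm
\end{equation}
for every absolutely continuous $\psi$ on $[0,a]$.

For a function $f$, let $\bar f$ equal $f(x_i)$ on the $i$-th cell. For the approximate solutions we set
\[
K=\frac12\int u^2\dm,\qquad W=\int rg\dm=\int_0^M\frac x{\bar r}\,dx\le W(\rho),\qquad D=\int\Theta^2dV,
\]
and $E=K+\frac P{\gamma-1}-W$. We add a superscript $h$ only when it is needed.

Let $r_i(0)$ be the radius enclosing the mass $x_i$ of $\rho_0$. Then $v^h(\cdot,0)$ consists of the cell averages of $v_0=1/\rho_0\in L^1(0,M)$. Neither $P$ nor $\|\rho\|_{L^\infty}$ is increased by this averaging. Let $\dot r_i(0)$ be the cell average of $u_0$. If \eqref{S} holds, take $\dot r_i(0)=u_0(x_i)$ instead; then $D(0)\le\|\dv\bu_0\|_{L^2}^2$ by Jensen's inequality, and $|\bar u(x,0)|^2\le Cx^{-1/3}$. In both cases $\bar u^h(\cdot,0)\to u_0$ in $L^2(0,M)$ and $E^h(0)\to E_0$.

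\subsection{A priori estimates}
\subsubsection{Basic energy estimate}
Put $\cV=\frac{4\pi}3a^3$ and $H=\frac13\int ru\dm$.
\begin{lem}\label{energy}
We have
\begin{equation}\label{ident}
\dot E+D=0,\qquad\dot\cV+\dot H=\Pi:=P+\tfrac23K-\tfrac13W.
\end{equation}
The solution of \eqref{ode} exists as long as $K+P$ stays bounded. Under Assumption \ref{A} and for small $h$, it is global, $W\le3\kappa P$, and $E\ge K+3(1-\kappa)P$. In particular,
\begin{equation}\label{unif}
\sup_{t\ge0}(K+P)+\int_0^\infty D\,dt\le C\qquad\text{uniformly in }h.
\end{equation}
\end{lem}
\begin{proof}
Take $\psi=u$ and $\psi=r/3$ in \eqref{test} to get \eqref{ident}. A bound on $K+P$ bounds each $|\dot r_i|$ from above and each $v_i$ from below, so the solution can be continued. The rest follows from Corollary \ref{trap}, because $E(\rho(t),0)\le E(t)\le E^h(0)$.
\end{proof}

From $4\pi r^2u=\dot V=\int_0^x\Theta\,dV$ and the inequalities of Cauchy-Schwarz and Hardy,
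\begin{equation}\label{hardy}
u^2\le\frac{D_r}{12\pi r},\qquad\int_{r\le s}\frac{u^2}{r^2}\,dV\le D_s,\qquad\text{where }D_s:=\int_{r\le s}\Theta^2dV.
\end{equation}
We also use a representation of the density of Kazhikhov-Shelukhin type \cite{KS}, as in \cite{KL,Cao}. By \eqref{test},
\begin{equation}\label{BG}
\sigma=\dot B+G,\qquad B=\int_{[x,M]}\frac u{4\pi r^2}\dm,\qquad G=\frac1{4\pi}\int_{[x,M]}\Big(\frac{2u^2}{r^3}+\frac g{r^2}\Big)\dm.
\end{equation}
Since $\partial_t(v^\gamma)=\gamma-\gamma\sigma v^\gamma$ at fixed $x$, we have for $t'\le t$
\begin{equation}\label{rep}
v^\gamma(x,t)=v^\gamma(x,t')e^{-\gamma\int_{t'}^t\sigma}+\gamma\int_{t'}^te^{-\gamma\int_{t''}^t\sigma}dt''.
\end{equation}

\subsubsection{Further estimates near the origin}
In this subsection $\gamma\in[\gamma_0,\frac43]$, and all constants depend only on $\gamma_0>\frac65$. Let $K_s,P_s,W_s,m_s$ be the parts of $K,P,W,M$ in $\{r\le s\}$. They are nondecreasing in $s$. H\"older's inequality and a sum over dyadic shells give
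\begin{equation}\label{mass}
\mathfrak m\{r\le s\}\le m_s\le CP_s^{\frac1\gamma}s^{3-\frac3\gamma},\qquad W_s\le\sum_{j\ge0}\frac{m_{2^{-j}s}^2}{2^{-j-1}s}\le CP_s^{\frac2\gamma}s^{5-\frac6\gamma}.
\end{equation}
For a time interval $J$, define
\begin{align*}
A(R,J)&=\sup_J(K_R+P_R)+\int_JD_R\,dt,\\
\cR(R,J)&=\sup_J\int_R^\infty\frac{\sqrt{m_sK_s}}{s^3}\,ds+\int_J\int_R^\infty\frac{m_s(D_s+m_s)}{s^5}\,dsdt.
\end{align*}
The quantity $\cR$ measures inertia and gravity against viscosity on the scales above $R$.

The first lemma is the one-sided bound on the velocity.
\begin{lem}\label{onesided}
Let $N=\frac13\int_{[0,x)}ru\dm$, $\tilde B=B+N/V$ and $\tilde G=G+xu^2/V$. Wherever $W_r\le3P_r$,
\begin{equation}\label{one}
-\frac{3u}r\le\dot{\tilde B}+\tilde G.
\end{equation}
Moreover, at every point,
\begin{equation}\label{BGbound}
|B|+|\tilde B|\le C\int_r^\infty\frac{\sqrt{m_sK_s}}{s^3}\,ds,\qquad0\le G\le\tilde G\le C\int_r^\infty\frac{m_s(D_s+m_s)}{s^5}\,ds.
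\end{equation}
\end{lem}
\begin{proof}
Let $K',W'$ be the parts of $K,W$ in $[0,x)$. By \eqref{test} and Fubini's theorem,
\[
P_r-\dot V=\int_0^x\sigma\,dV=\sigma V+\frac13\int_{[0,x)}(\dot u+g)r\dm=\sigma V+\dot N-\tfrac23K'+\tfrac13W'.
\]
Divide by $V$, and use \eqref{BG} and $\dot V/V=3u/r$:
\[
-\frac{3u}r=\dot{\tilde B}+G+\frac1V\Big(\frac{3uN}r-\tfrac23K'-P_r+\tfrac13W'\Big).
\]
Since $|3uN/r|\le|u|\sqrt{2xK'}\le\frac23K'+xu^2$, we get \eqref{one}.

For the bounds on $B$ and $G$, use $u^2\le CD_r/r$ and $g\le m_r/r^2$. Then write $r^{-2}=2\int_r^\infty s^{-3}ds$ and $r^{-4}=4\int_r^\infty s^{-5}ds$, and exchange the integrals. The remaining terms satisfy $|N|/V\le C\sqrt{m_rK_r}\,r^{-2}$ and $xu^2/V\le Cm_rD_rr^{-4}$. By monotonicity in $s$, they obey the same bounds.
\end{proof}

\begin{lem}\label{pressure}
Let $\phi\ge0$ be a $C^1$ function of $r$ which vanishes for $r\le\varrho$. Let $(B^*,G^*)$ be $(B,G)$ or $(\tilde B,\tilde G)$. Then
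\begin{equation}\label{parts}
\int_J\!\int\phi p(\dot B^*+G^*)\,dVdt\le C\cR(\varrho,J)\Big(\sup_J\int\phi p\,dV+\int_J\!\int p\big(\phi|\Theta|+|\phi'u|\big)dVdt\Big).
\end{equation}
If $0\le\chi\le1$ is $C^1$ and supported in $[\varrho,R]$, where $R\le\infty$, and if $r|\chi'|\le10$, then
\begin{equation}\label{p2}
\int_J\!\int\chi^2p^2dVdt\le C(1+\cR(\varrho,J))^2A(R,J).
\end{equation}
\end{lem}
\begin{proof}
At fixed $x$, we have $\partial_t(\phi pv)=(\phi'u-(\gamma-1)\phi\Theta)pv$. Integrating by parts in $t$ and using \eqref{BGbound}, we get \eqref{parts}.

Let $X$ be the left side of \eqref{p2}. Multiply $p=\Theta+\dot B+G$ by $\chi^2p$, and apply \eqref{parts} and \eqref{hardy}. This gives $X\le\sqrt{XA}+C\cR(A+\sqrt{XA})$, which implies \eqref{p2}.
\end{proof}

The next lemma is the decay step.
\begin{lem}\label{decay}
There are $\theta\in(0,\frac18]$ and $\delta_0\in(0,1)$ with the following property. Suppose $J=[t_1,t_2]$ and
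\begin{equation}\label{small}
\cR(\theta R/2,J)\le\delta_0,\qquad A(R,J)^{\frac2\gamma-1}R^{5-\frac6\gamma}\le\delta_0.
\end{equation}
Then
\begin{gather}
A(\theta R,J)\le\tfrac12\theta^2A(R,J)+C(K_R+P_R)(t_1),\label{dec}\\
\int_J(K_R+P_R)\,dt\le CR^3+C\big(R^3|J|A(R,J)\big)^{\frac12}.\label{goodtime}
\end{gather}
\end{lem}
\begin{proof}
Write $A=A(R,J)$. By \eqref{mass}, for small $\delta_0$,
\begin{equation}\label{Wsmall}
W_s\le C\delta_0P_s\le P_s\qquad\text{for }s\le R,\ t\in J.
\end{equation}
Fix a smooth nonincreasing $\omega_0(z)$ which equals $1$ on $[0,1]$, is a multiple of $z^{-3}$ on $[2,\infty)$, and has $z^3\omega_0$ nondecreasing. Fix a smooth nonincreasing $\chi_0$ which equals $1$ on $[0,\frac14]$ and $0$ on $[\frac12,\infty)$. Put $\omega(r)=\omega_0(\frac r{\theta R})\chi_0(\frac rR)$. Then $\omega'$ is supported in $[\theta R,R/2]$, and
\begin{equation}\label{weight}
r|\omega'|+r^2|\omega''|\le C,\qquad\omega+\tfrac r3\omega'\ge\mathbf 1_{\{r\le\theta R\}}-C\theta^3\mathbf 1_{\{r\le R\}}.
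\end{equation}
The constants in this proof do not depend on $\theta$. Taking $\psi=\omega u$ in \eqref{test}, we find
\begin{equation}\label{local}
\begin{aligned}
\frac d{dt}\Big(\int\omega\big(\tfrac12u^2-rg\big)\dm&+\int\frac{\omega p}{\gamma-1}\,dV\Big)+\int\Theta(\omega\Theta+\omega'u)\,dV\\
&=\int\omega'u\big(\tfrac12u^2-rg\big)\dm+\frac\gamma{\gamma-1}\int\omega'up\,dV.
\end{aligned}
\end{equation}
We integrate over $[t_1,t]\subset J$ and estimate each term.

\emph{Viscous term.} We have $|u\Theta|\le\frac r6\Theta^2+\frac3{2r}u^2$. By \eqref{hardy} and Fubini's theorem,
\[
\int|\omega'|\frac{3u^2}{2r}\,dV\le\frac12\int_0^a|\omega'|D_r\,dr\le\frac12\int\omega\Theta^2dV.
\]
Hence, by \eqref{weight},
\[
\int\Theta(\omega\Theta+\omega'u)\,dV\ge\frac12\int\big(\omega+\tfrac r3\omega'\big)\Theta^2dV\ge\tfrac12D_{\theta R}-C\theta^3D_R.
\]

\emph{Kinetic and gravitational fluxes.} By \eqref{small}, $\sqrt{m_RK_R}\le2\delta_0R^2$ and $\int_Jm_R^2\,dt\le4\delta_0R^4$. Thus
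\[
\int|\omega'||u|^3\dm\le C(\theta R)^{-2}D_R\sqrt{m_RK_R}\le C\theta^{-2}\delta_0D_R.
\]
The integral of $rg\dm$ over $\{\theta R\le r\le R\}$ is bounded both by $W_R$ and by $m_R^2/(\theta R)$. Therefore
\[
\int_J\!\int|\omega'u|\,rg\dm\,dt\le C(\theta R)^{-2}\int_J\sqrt{D_RW_R}\;m_R\,dt\le C\theta^{-2}\delta_0A.
\]

\emph{Pressure flux.} Put $\phi=-\frac r3\omega'\ge0$. By \eqref{one} and \eqref{Wsmall}, $\omega'up\le\phi p(\dot{\tilde B}+\tilde G)$. Apply \eqref{parts}. Then apply \eqref{hardy} and \eqref{p2}, with $\chi$ equal to $1$ on $[\theta R,R/2]$ and supported in $[\theta R/2,R]$. We obtain the one-sided bound
\[
\int_{t_1}^t\!\int\omega'up\,dVdt'\le C\delta_0A.
\]

Combining these estimates with \eqref{Wsmall} gives
\[
A(\theta R,J)\le C(\theta^3+\theta^{-2}\delta_0)A+C(K_R+P_R)(t_1).
\]
Choose first $\theta$ and then $\delta_0$ small to get \eqref{dec}.

Finally, take $\psi=\min(r,R^3r^{-2})$ in \eqref{test}. For a.e. $t$,
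\[
\frac d{dt}\int u\psi\dm=2K_R+3P_R-W_R-3\int_{r\le R}\Theta\,dV-R^3\int_{r>R}\Big(\frac{2u^2}{r^3}+\frac g{r^2}\Big)\dm.
\]
As in \eqref{BGbound}, both $|\int u\psi\dm|$ and the time integral of the last term are bounded by $CR^3\cR(R,J)$. Now \eqref{goodtime} follows from \eqref{Wsmall} and the Cauchy-Schwarz inequality.
\end{proof}

We can now prove the regularity criterion.
\begin{prop}\label{crit}
There is $c=c(\gamma_0)>0$ with the following property. Let $J=[t_0,t_0+\tau]$ and $0<\Lambda'\le\Lambda$. Suppose that
\[
A(\infty,J)\le\Lambda,\qquad\sup_JK+\int_JD\,dt\le\Lambda',
\]
and that
\begin{equation}\label{C}
\Lambda^2\tau^{5-\frac6\gamma}\le c,\qquad\Lambda^2\tau^{-1-\frac3\gamma}(\Lambda'/\Lambda)^{\frac14}\le c.
\end{equation}
Let $J'=[t_0+\frac\tau2,t_0+\tau]$ and $\cD=\int r^{-1}\Theta^2dV$. Then, for all $x\in(0,M]$ and all $t'\le t$ in $J'$,
\begin{equation}\label{concl}
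v^\gamma(x,t)\ge\tfrac12\big(v^\gamma(x,t')+t-t'\big),\qquad\int_{J'}\cD\,dt\le C\Lambda^{\frac23}\tau^{-\frac13}.
\end{equation}
The same holds with $J'=J$ if, in addition,
\begin{equation}\label{morrey}
(K_s+P_s)(t_0)\le Ls^2\ \text{ for all }s>0,\qquad L^3\tau^2\le c\Lambda.
\end{equation}
\end{prop}
\begin{proof}
Let $s_0=(c_0\Lambda\tau)^{1/3}$ and $s_k=\theta^ks_0$. The constant $c_0\le1$ is fixed below, before $c$. Let $J_k=[t_0+\frac\tau2(1-2^{-k}),t_0+\tau]$. We claim that
\begin{equation}\label{ind}
A(s_k,J_k)\le\theta^{2k}\Lambda\qquad\text{for all }k\ge0.
\end{equation}
This is clear for $k=0$. Assume it up to the index $k$. Write $z=s/s_0$ and $m_*=\Lambda^{1/\gamma}s_0^{3-3/\gamma}$. For $s\ge\theta s_k/2$, we have $A(s,J_k)\le C\Lambda\min(1,z^2)$. Hence, on $J_k$,
\[
m_s\le Cm_*\min\big(z^{3-\frac1\gamma},z^{3-\frac3\gamma}\big),\qquad\sup_{J_k}K_s+\int_{J_k}D_s\,dt\le C\min(\Lambda',\Lambda z^2).
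\]
Insert these bounds into $\cR$. In the terms containing $K_s$ or $D_s$, use $m_s\le Cm_*z^{3-1/\gamma}$ and split the integral at $z=(\Lambda'/\Lambda)^{1/2}$. In the term containing $m_s^2$, split it at $z=1$. All the integrals converge on $(0,\infty)$, so that, independently of $k$,
\begin{equation}\label{Rsmall}
\cR(\theta s_k/2,J_k)\le C(\sqrt\alpha+\alpha+\beta),\qquad\alpha=\frac{m_*\Lambda}{s_0^4}\Big(\frac{\Lambda'}\Lambda\Big)^{\frac{\gamma-1}{2\gamma}},\quad\beta=\frac{\tau m_*^2}{s_0^4}.
\end{equation}
Up to powers of $c_0$, both $\beta^3$ and $(\Lambda^{2/\gamma-1}s_0^{5-6/\gamma})^3$ equal the first quantity in \eqref{C}. Likewise $\alpha^3$ is at most the second one, because $\frac{3(\gamma-1)}{2\gamma}\ge\frac14$. Thus, if $c$ is small in terms of $c_0$, then \eqref{small} holds with $R=s_k$ on every subinterval of $J_k$.

The interval $J_k\setminus J_{k+1}$ has length $2^{-k-2}\tau$, and $s_k^3/(2^{-k-2}\tau)\le4c_0\theta^{2k}\Lambda$. By \eqref{goodtime}, it contains a time $t_1$ with
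\[
(K_{s_k}+P_{s_k})(t_1)\le C\sqrt{c_0}\,\theta^{2k}\Lambda.
\]
Applying \eqref{dec} on $[t_1,t_0+\tau]$ gives
\[
A(s_{k+1},J_{k+1})\le\big(\tfrac12\theta^2+C\sqrt{c_0}\big)\theta^{2k}\Lambda.
\]
We fix $c_0$ so that $C\sqrt{c_0}\le\frac12\theta^2$, and \eqref{ind} follows.

Under \eqref{morrey}, take $J_k=J$ and $t_1=t_0$ at every step. This is possible for small $c$, because $Ls_k^2\le c^{1/3}\theta^{2k}\Lambda$.

Since $\cD=\int_0^\infty s^{-2}D_s\,ds$, \eqref{ind} gives $\int_{J'}\cD\,dt\le C\Lambda/s_0$. Let $k\to\infty$ in \eqref{Rsmall}, and use \eqref{BG} and \eqref{BGbound}. For small $c$, we get $\gamma|\int_{t'}^t\sigma|\le\log2$ for every $x$. The bound on $v$ now follows from \eqref{rep}.
\end{proof}

\subsubsection{Further estimates in Lagrangian coordinates}
We next adapt the estimates of Hoff \cite{H2} for the acceleration. Put
\[
S=1+\int\sigma^2dV,\quad Y=1+\int\dot u^2\dm,\quad Z=\int(\dv\dot u)^2dV,\quad\Gamma=1+\int\frac{|\dot u|}{r^2}\dm.
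\]
\begin{lem}\label{higher}
Suppose that $\rho\le C_1$ on $[t_1,t_2]$, that $D(t_1)\le C_1$, and that $\int_{t_1}^{t_2}\cD\,dt\le C_1$. Then $\|\Theta\|_{L^\infty}\le C\Gamma$ and
\begin{equation}\label{H}
\sup_{[t_1,t_2]}D+\int_{t_1}^{t_2}\big(Y+(t-t_1)^{\frac12}\Gamma^2\big)dt\le C,
\end{equation}
where $C$ depends only on $C_1$, $M$ and an upper bound for $t_2-t_1$. There is $T_1=T_1(C_1,M)>0$ such that the hypothesis on $\cD$ can be dropped if $t_2-t_1\le T_1$.
\end{lem}
\begin{proof}
For every nonincreasing $f\ge0$,
\begin{equation}\label{mono}
\int f(r)\dm\le\int_0^Mf(r)\,dx\le C_1\int f\,dV.
\end{equation}
Since $x\le Cr^3$, we have $g\le C$ and $\int gr^{-2}\dm\le C$. Also $\int p^2dV\le C$, so $S$ is comparable to $1+D$. By \eqref{test} and \eqref{mono},
\[
|\sigma|\le C\sqrt{Y/r},\qquad|\sigma|+|\Theta|+|\nabla\bu|\le C\Gamma.
\]
As in \eqref{hardy}, $u^2\le C\cD$ and $\dot u^2\le CZ/r$. Splitting the integrals at a radius $\varrho$, we get
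\[
\Gamma\le1+C\sqrt{Z\varrho}+C\sqrt{Y/\varrho},\qquad\cD\le C(1+Y\varrho+S/\varrho).
\]
Optimizing in $\varrho$ gives
\begin{equation}\label{interp}
\Gamma\le1+C(YZ)^{\frac14},\qquad\cD\le C\sqrt{YS}.
\end{equation}
Let $\Theta^*$ be the decreasing rearrangement of $|\Theta|$ in the variable $V$. Then $3|u|/r\le V^{-1}\int_0^V\Theta^*$, and the right side is nonincreasing. So \eqref{mono} and Hardy's inequality give $\int u^2r^{-2}\dm\le CD$.

Take $\psi=\dot u+2u^2/r=\ddot V/(4\pi r^2)$ in \eqref{test}. Since $\partial_t(v\sigma)=(1-\gamma)p\dot v-\ddot v$, we get
\begin{equation}\label{first}
\frac12\dot S+\int(\dot u+g)\Big(\dot u+\frac{2u^2}r\Big)\dm=-\int\Big(\frac\sigma2+(\gamma-1)p\Big)\sigma\Theta\,dV.
\end{equation}
Here $\int u^4r^{-2}\dm\le C\cD S$ and $\int\sigma^2|\Theta|\,dV\le C\sqrt{YS\cD}$. Thus
\[
\dot S+Y\le C(1+\cD)S,
\]
and Gronwall's inequality bounds $\sup S+\int Y\,dt$. By \eqref{interp}, we also have $\dot S+\frac12Y\le CS^3$. This gives the same bound for a short time, without the hypothesis on $\cD$.

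Differentiate the first formula in \eqref{test} in time, and integrate it against $\dv\dot u\,dV$. Using $\dot g=-2gu/r$ and $\dot\sigma=-\gamma p\Theta-\dv\dot u+|\nabla\bu|^2$, we find
\[
\frac12\dot Y+Z=\int\big(|\nabla\bu|^2-\gamma p\Theta\big)\dv\dot u\,dV+\int\frac ur(2\dot u+4g)\dot u\dm\le\frac12Z+C\Gamma^2S+C\Gamma Y.
\]
By \eqref{interp} and Young's inequality, $\dot Y+\frac12Z\le C(S^2+Y)Y$. Multiplying by $t-t_1$ and applying Gronwall's inequality, we bound $\int(t-t_1)Z\,dt$. The bound on $\Gamma$ follows from \eqref{interp} and the Cauchy-Schwarz inequality.
\end{proof}

The last estimate holds away from the center. It is a discrete version of estimates in \cite{KL,Cao}.
\begin{lem}\label{away}
Assume \eqref{unif}. Then $r\ge C^{-1}x^{\gamma/(3\gamma-3)}$. For $\xi,T>0$, there is $C_{\xi,T}$ such that on $[\xi,M]\times[0,T]$
\begin{equation}\label{vbound}
a+|B|+G\le C_{\xi,T},\qquad C_{\xi,T}^{-1}\big(v(x,0)+t^{\frac1\gamma}\big)\le v\le C_{\xi,T}\big(v(x,0)+1\big).
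\end{equation}
If \eqref{S} holds, then also $\int_0^T\!\int_{[2\xi,M]}\dot u^2\dm\,dt\le C_{\xi,T}$.
\end{lem}
\begin{proof}
The lower bound on $r$ follows from \eqref{mass}, and the bound on $a$ from $|\dot\cV|\le\sqrt{\cV D}$. Then \eqref{BG} and \eqref{rep} give \eqref{vbound}.

Under \eqref{S}, the density is therefore bounded for $x\ge\xi$. Let $\phi$ be smooth and nondecreasing, equal to $0$ on $[0,\xi]$ and to $1$ on $[2\xi,M]$. Put $\phi_i=\phi(x_i)$ and
\[
S_\phi=1+h\sum_i\phi_{i-1}^2\sigma_i^2v_i,\qquad Y_\phi=1+\int\phi^2\dot u^2\dm.
\]
Multiply \eqref{ode} by $\phi_i^2\ddot V(x_i)/(4\pi r_i^2)$ and sum. We obtain \eqref{first}, with the weight $\phi_i^2$ at the nodes and $\phi_{i-1}^2$ on the cells, and with the extra term $\sum_i(\phi_i^2-\phi_{i-1}^2)\sigma_i\ddot V(x_i)$ on the right. Now
\[
0\le\phi_i^2-\phi_{i-1}^2\le Ch\phi_i,\qquad\phi_i|\sigma_i|\le C\sqrt{Y_\phi},\qquad\int_{[\xi,M]}(\sigma^2+u^4)\dm\le C(1+D).
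\]
Young's inequality gives $\dot S_\phi+Y_\phi\le C(1+D)S_\phi$, and we conclude by Gronwall's inequality.
\end{proof}

\subsection{Compactness arguments}
\begin{lem}\label{compact}
Assume \eqref{unif}. Along a subsequence, the approximate solutions converge to a global weak solution with the following properties.

I. $a^h\to a$ locally uniformly, and upper bounds for $\rho^h$, including \eqref{vbound}, pass to the limit. For a.e. $t$, the energy inequality holds, $E\le\liminf E^h$ and $P\le\liminf P^h$.

II. If $\rho^h\le C$ and \eqref{H} hold on $[t_1,t_2]$ uniformly in $h$, the limit is regular on $[t_1,t_2]$.

III. Under \eqref{S}, $\sigma$ has zero trace at $r=a(t)$ for a.e. $t$.
\end{lem}
\begin{proof}
\emph{Convergence away from the origin.} Let $\mathcal O=[\xi,M]\times[0,T]$. We take subsequences diagonally in $\xi$ and $T$. The functions $v^h(\cdot,0)$ converge in $L^1$, and $|\dot V^h|\le C\sqrt D$. With \eqref{vbound}, this shows that $V^h$ is equicontinuous on $\mathcal O$. Thus $V^h\to V$ and $r^h,\bar r^h\to r$ uniformly on $\mathcal O$.

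By \eqref{hardy}, $w^h=\bar u/(4\pi\bar r^2)$ is bounded in $L^2(0,T;BV(\xi,M))$. It is also bounded in $L^\infty(0,T;L^2(\xi,M))$. Extend $\sigma$ by zero for $x>M$. Then \eqref{ode} says
\[
\dot w^h=\frac{\sigma(x)-\sigma(x+h)}h-\frac1{4\pi}\Big(\frac{2\bar u^2}{\bar r^3}+\frac{\bar g}{\bar r^2}\Big).
\]
By \eqref{vbound}, $\int_\xi^M|\sigma|\,dx\le Ct^{-1/\gamma}(1+\sqrt D)$. So $\dot w^h$ is bounded in $L^2(t_0,T;H^{-2}(\xi,M))$ for every $t_0>0$. The Aubin-Lions lemma \cite{Si} gives $\bar u^h\to\dot r$ in $L^2(\mathcal O)$.

By \eqref{BG}, the functions $\int_0^t\sigma^h$ now converge boundedly a.e. on $\mathcal O$. By \eqref{rep} and \eqref{vbound},
\[
v^h\to v=\partial_xV>0\quad\text{and}\quad(v^h)^{1-\gamma}\to v^{1-\gamma}\qquad\text{a.e. and in }L^1(\mathcal O).
\]
Put $a=r(M,\cdot)$. Define $\rho=1/v$ at the radius $r(x,t)$, and $\rho=0$ for $r\le r(0+,t)$.

Extended by zero, $\Theta^h$ converges weakly in $L^2(\mathbb R^3\times(0,\infty))$ to some $\Theta$. Define $u(r,t)=r^{-2}\int_0^r\Theta s^2ds$. Then $\bu\in L^2(0,T;H^1(\Omega_t))$ by Hardy's inequality. Passing to the limit in $\dot V^h=\int_{r\le r^h(x,t)}\Theta^hdV$ gives $\dot r=u(r,t)$. This implies $a'=u(a,t)$ and \eqref{wmass}.

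\emph{Convergence near the origin.} By \eqref{test}, the approximate solutions satisfy \eqref{wmom} with $d\mathfrak m$ in place of $\rho\,dV$. The term containing $\Theta^h$ converges, and so do the contributions of $\{x\ge\xi\}$ to the other terms. Since $|\psi|\le Cr$, it remains to show that
\begin{equation}\label{noconc}
\lim_{\xi\to0}\sup_h\int_0^T\Big(\int_{x\le\xi}(u^2+rg)\dm+\int_{x\le\xi}p\,dV\Big)dt=0.
\end{equation}
We use the Morawetz-type multiplier $\psi=r^\beta$ with $\frac6\gamma-4<\beta<1$. It gives
\[
\frac d{dt}\int ur^\beta\dm=\beta\int u^2r^{\beta-1}\dm+(2+\beta)\int(p-\Theta)r^{\beta-1}dV-\int gr^\beta\dm.
\]
The lower bound on $r$ yields $\int gr^\beta\dm\le\int_0^Mxr^{\beta-2}dx\le C$. Also $r^{\beta-1}$ is bounded in $L^2(\Omega_t)$. After integration in time, we see that the region $\{r\le R\}$ contributes at most $CR^{1-\beta}$ to \eqref{noconc}.

On $\{r>R\}$ we have $u^2+rg\le C_R(1+D)$, and \eqref{p2} gives $\int_0^T\!\int_{r>R}p^2dVdt\le C_R$. Moreover $p\le\lambda^{\gamma-1}\rho+\lambda^{-\gamma}p^2$ for every $\lambda\ge1$. So this region contributes at most $C_R(\lambda^{\gamma-1}\xi+\lambda^{-\gamma})$. Let $\xi\to0$, $\lambda\to\infty$ and $R\to0$, in this order. This proves \eqref{noconc}, and hence \eqref{wmom}.

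\emph{Properties of the limit.} Since $x/\bar r^h\le Cx^{1-\gamma/(3\gamma-3)}\in L^1(0,M)$, we have $W^h\to W$. The other terms in the energy identity are lower semicontinuous. Upper bounds for $\rho^h$ are lower bounds for the increments of $V^h$, so they pass to the limit at every time. This proves I.

In case II, $\partial_t\bar u^h\rightharpoonup\dot u$ in $L^2((0,M)\times(t_1,t_2))$. By lower semicontinuity, \eqref{H} holds for the limit, with $dx$ in place of $d\mathfrak m$. Integrating by parts in time in \eqref{wmom}, we find
\[
\int\sigma\dv\psi\,dV=\int\rho(\dot u+g)\psi\,dV
\]
for a.e. $t$ and all test functions $\psi$. Thus $\partial_r\sigma=-\rho(\dot u+g)$ on $(0,a)$ and $\sigma(a,t)=0$. Together with \eqref{H}, this gives all the conditions of Definition \ref{defreg}. The same argument in the region $r>r(2\xi,t)$, with Lemma \ref{away}, proves III.
\end{proof}

\subsection{Uniqueness and regularity of the density}
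\begin{lem}\label{unique}
For data satisfying \eqref{F} and \eqref{S}, there is at most one regular solution on $[0,T]$. It satisfies \eqref{strong} if $\rho_0^k\in H^1(\Omega_0)$ with $0<k\le\gamma$.
\end{lem}
\begin{proof}
Since $\nabla\bu\in L^1_tL^\infty$, the flow of a regular solution is bi-Lipschitz, and $v/v_0$ is bounded above and below. Take two regular solutions and mark the second with a tilde. As functions of $(x,t)$, put
\[
w=u-\tilde u,\qquad\ell=\log(v/\tilde v),\qquad b=r/\tilde r,\qquad\tilde\Gamma=1+\int_0^M|\dot{\tilde u}|\,\tilde r^{-2}dx.
\]
Then $\|\tilde\Theta\|_{L^\infty}\le C\tilde\Gamma$ and $t\tilde\Gamma^2\in L^1(0,T)$. Let $\|\cdot\|$ be the norm of $L^2(v_0dx)$. From $|b^3-1|\le CV^{-1}\int_0^x|\ell|\,dV$, we get
\[
\|b-1\|\le C\|\ell\|,\qquad|b-1|\le Cr^{-\frac32}\|\ell\|.
\]
Taking the divergence with respect to $r$, we have $|w|\le Cr^{-1/2}\|\dv w\|$ and
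\[
\dv w=\frac1v\partial_x\big(\dot V-b^2\dot{\tilde V}\big)=\Theta-b^2e^{-\ell}\tilde\Theta-\frac23b^2\big(b^{-3}-e^{-\ell}\big)\frac{\dot{\tilde V}}{\tilde V}.
\]
Since $\dot\ell=\Theta-\tilde\Theta$, it follows that $\|\dv w-\dot\ell\|+\|p-\tilde p\|\le C\tilde\Gamma\|\ell\|$.

The two momentum equations give
\[
\dot w+4\pi r^2\partial_x(\sigma-\tilde\sigma)=(b^2-1)\dot{\tilde u}+(b^2-b^{-2})\tilde g.
\]
Multiply by $w$, integrate by parts, and use $\sigma-\tilde\sigma=p-\tilde p-\dot\ell$. The right side contributes at most $C\tilde\Gamma\|\ell\|\|\dv w\|$. Therefore
\[
\frac d{dt}\int_0^Mw^2dx+C^{-1}\|\dot\ell\|^2\le C\tilde\Gamma^2\|\ell\|^2\le Ct\tilde\Gamma^2\int_0^t\|\dot\ell\|^2dt'.
\]
Gronwall's inequality gives $w=\ell=0$. This use of a time weight in Lagrangian coordinates follows \cite{DM}.

For \eqref{strong}, let $\Sigma=\int_0^t\sigma$ along particle paths. As a function of the initial position, $\Sigma$ is bounded in $H^1\cap L^\infty(\Omega_0)$. By \eqref{rep},
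\[
\rho^k=\rho_0^ke^{k\Sigma}\Big(1+\gamma(\rho_0^k)^{\frac\gamma k}\int_0^te^{\gamma\Sigma}dt'\Big)^{-\frac k\gamma}.
\]
Hence $\rho^k$ and $p$ belong to $L^\infty_tH^1$, and $\Theta=p-\sigma\in L^2_tH^1$. The radial field $\bu$ is the gradient of the Dirichlet solution of $\Delta f=\Theta$ in $\Omega_t$. So $\bu\in L^2_tH^2$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
By \eqref{hardy} and \eqref{mono}, the approximate data satisfy $(K_s+P_s)(0)\le Ls^2$ with
\[
L=C\Big(\|\rho_0\|_{L^\infty}\|\dv\bu_0\|_{L^2}^2+\|\rho_0\|_{L^\infty}^{2\gamma/3}P(\rho_0)^{1/3}\Big).
\]
It suffices to find $\Lambda'\le\Lambda$ and $\tau$ which satisfy \eqref{C} and $L^3\tau^2\le c\Lambda$, and for which
\begin{equation}\label{goal}
A(\infty,[0,\infty))\le\Lambda,\qquad\sup_{t\ge0}K+\int_0^\infty D\,dt\le\Lambda'\qquad\text{for small }h.
\end{equation}
Indeed, Proposition \ref{crit} then applies on every interval of length $\tau$, and on $[0,\tau]$ it applies with $J'=J$. So $\rho^\gamma\le\max(2\|\rho_0\|_{L^\infty}^\gamma,4/\tau)$ and $\int_0^T\cD\,dt\le C_T$. Lemmas \ref{higher}, \ref{compact} and \ref{unique} give the theorem. Theorem \ref{T1} is proved below with the same approximate solutions, so under Assumption \ref{A} it applies to this limit.

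\medskip\noindent\textbf{Case I.}
By Lemma \ref{CCL}, $W\le3P$. Hence $\Pi\ge0$ and $\sup K+\int D\,dt\le2E^h(0)$. Since $E_0\to0$ as $\delta\to0$, we can make $2E^h(0)\le\Lambda'$ for any prescribed $\Lambda'\in(0,1]$. The energy gives no bound on $P$ that is uniform as $M\to M_{ch}$. We obtain one by showing that a fixed amount of mass stays away from the center.

We may assume $a_0\ge R_\mu/2$ and $M\ge M_{ch}/2$. Let $\zeta\in(0,M_{ch}/4)$ be small, depending only on $\mu$. Choose $\Lambda_0\ge P(\rho_\mu)$ with
\begin{equation}\label{L0}
3\big(1-(1-\zeta/M_{ch})^{\frac23}\big)\Lambda_0\ge1+4M_{ch}\zeta/R_\mu.
\end{equation}
For small $\delta$, $P(0)<2\Lambda_0$. Suppose that $P\le2\Lambda_0$ on $[0,t]$, and let $a_*=\max_{[0,t]}a$.

For $x\ge M-\zeta$, the radius is bounded below by \eqref{mass}. So $|B|\le C(\Lambda_0)\sqrt{\Lambda'}\le1$ there, if $\Lambda'$ is small. The gravitational part of $G$ gives $G\ge C^{-1}(M-x)a_*^{-4}$. By \eqref{rep},
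\[
v(x,t)\le C\big(v(x,0)+a_*^3(M-x)^{-\frac34}\big)
\]
with an absolute constant $C$. For $h\le\zeta$, this yields
\[
\int_{M-\zeta}^Mv(x,t)\,dx\le C\int_{M-2\zeta}^Mv_0\,dx+Ca_*^3\zeta^{\frac14}.
\]
For small $\delta$, the integral on the right is at most twice the volume of the outermost layer of $\rho_\mu$ with mass $3\zeta$. We can therefore fix $\zeta$, depending only on $\mu$, so that the right side is at most $\frac\pi3a_*^3$.

On the other hand, $\cV+H$ is nondecreasing and $|H|\le Ca_*\sqrt{\Lambda'}$. For small $\Lambda'$, this gives $\cV(t)\ge\frac{2\pi}3a_*^3$. Hence $V(M-\zeta,t)\ge\frac\pi3a_*^3$, and $r(M-\zeta,t)\ge R_\mu/4$. Applying Lemma \ref{CCL} to the inner mass $M-\zeta$, we obtain
\[
W\le\int_0^M\frac xr\,dx\le3(1-\zeta/M_{ch})^{\frac23}P+4M_{ch}\zeta/R_\mu.
\]
Since $3P-W\le1$, \eqref{L0} gives $P(t)\le\Lambda_0$. By continuity, the approximate solution is global and $P\le\Lambda_0$ for all time.

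Take $\Lambda=\Lambda_0+1$. For $\delta\le1$, $L$ is bounded in terms of $\mu$. Choose $\tau$ so small that $L^3\tau^2\le c\Lambda$ and the first condition in \eqref{C} hold. Then choose $\Lambda'$ so small that the second one holds, and finally choose $\delta$.

\medskip\noindent\textbf{Case II.}
The Lane-Emden profile and its first zero depend continuously on $\gamma\in[\gamma_0,\frac43]$. So $P(\rho_\mu)$ is comparable to $\mu^{(5\gamma-6)/2}$, with constants depending only on $\gamma_0$. For small $\delta$ and $h$, we have $E^h(0)\le2E_\mu$ and $L\le C\mu^{(3\gamma-2)/2}$. Since $E\ge K+\frac{4-3\gamma}{\gamma-1}P$, \eqref{goal} holds with
\[
\Lambda=10P(\rho_\mu),\qquad\Lambda'=4E_\mu\le2(4-3\gamma)\Lambda.
\]
Put $\tau=c_1\mu^{-\gamma}$. Then
\[
\Lambda^2\tau^{5-\frac6\gamma}\le Cc_1^{5-\frac6\gamma},\qquad\frac{L^3\tau^2}\Lambda\le Cc_1^2,\qquad\Lambda^2\tau^{-1-\frac3\gamma}\Big(\frac{\Lambda'}\Lambda\Big)^{\frac14}\le Cc_1^{-1-\frac3\gamma}\mu^{6\gamma-3}(4-3\gamma)^{\frac14}.
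\]
By \eqref{Re}, $\mu^{6\gamma-3}(4-3\gamma)^{1/4}\le c_*^6$. Choose first $c_1$ and then $c_*$ small.

\medskip\noindent\textbf{Case III.}
The reduction to $\nu=1$ uses \eqref{scale} with $\lambda=\nu^{-2/(2\gamma-1)}$. It multiplies energies by $\lambda^{(5\gamma-6)/2}$ and $L$ by $\lambda^{(3\gamma-2)/2}$, and it leaves $\kappa$ unchanged. For large $\nu$, Lemma \ref{energy} therefore gives \eqref{goal} with $\Lambda=\Lambda'=\sqrt c$, and also $L\le\sqrt c$. Take $\tau=1$.\qed

\section{Expanding rate of the free boundary and eventual regularity}\label{secrate}
To apply Proposition \ref{crit} at large times, we need the decay of the energy. It follows from a virial argument in which the dissipation is kept.
\begin{lem}\label{rate}
Under Assumption \ref{A}, the approximate solutions satisfy \eqref{rates}, uniformly for small $h$.
\end{lem}
\begin{proof}
Let $s=1+t$ and $b\in(0,1)$. We have $|H|\le\frac a3\sqrt{2MK}\le C\cV^{1/3}$. So, for a large constant $C_2$,
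\[
\mathcal L:=s^{1-b}E+bs^{-b}(\cV-H)+C_2\ge s^{1-b}E+\tfrac b2s^{-b}\cV+1.
\]
By \eqref{ident} and $\dot\cV=\int\Theta\,dV$,
\begin{equation}\label{lyap}
\dot{\mathcal L}=s^{-b}\big((1-b)E-b\Pi\big)-s^{1-b}\int\Big(\Theta-\frac bs\Big)^2dV+b^2s^{-1-b}H.
\end{equation}
The last term is at most $Cs^{-1-2b/3}\mathcal L$.

Since $W\le3\kappa P$, we have $\Pi\ge C^{-1}E$. For $b$ close to $1$, the first term on the right of \eqref{lyap} is then nonpositive. Gronwall's inequality bounds $\mathcal L$, so $E\le Cs^{-\alpha}$ for some $\alpha>0$.

Now take $b=1/\gamma$. Then
\[
(1-b)E-b\Pi=b\big((\tfrac43-\gamma)W-(\tfrac53-\gamma)K\big).
\]
This is nonpositive if $\gamma=\frac43$. If $\gamma<\frac43$, it is at most $CE^{1+q}\le Cs^{-\alpha q}E$ by \eqref{HLS}, so the first term in \eqref{lyap} is at most $Cs^{-1-\alpha q}\mathcal L$. In both cases $\mathcal L$ is bounded. Hence $E\le Cs^{-(\gamma-1)/\gamma}$ and $\cV\le Cs^{1/\gamma}$. Finally, $M^\gamma\le P\cV^{\gamma-1}$ gives $\cV\ge C^{-1}s^{1/\gamma}$.
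\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Lemmas \ref{energy}, \ref{compact} and \ref{rate} give a global weak solution which satisfies part I. Its energy is nonnegative by Lemma \ref{CCL} if $\gamma=\frac43$, and by \eqref{HLS} and $P\le\bar P$ if $\gamma<\frac43$.

For part II, let $t\ge1$, $\tau=c_2t$ with $c_2\le\frac12$, and $J=[t-\tau,t]$. By Lemmas \ref{energy} and \ref{rate},
\[
A(\infty,J)\le CE(t/2)\le C_3t^{-\frac{\gamma-1}\gamma}=:\Lambda=\Lambda'.
\]
Since $\gamma\le\frac43$, we can fix $c_2$ so that
\[
\Lambda^2\tau^{5-\frac6\gamma}=C_3^2c_2^{5-\frac6\gamma}t^{3-\frac4\gamma}\le c.
\]
The second condition in \eqref{C} then holds for all $t\ge T_*-1$, if $T_*$ is large. By Proposition \ref{crit}, uniformly in $h$,
\[
\rho^\gamma(\cdot,t)\le\frac4{c_2t}\quad\text{for }t\ge T_*-1,\qquad\int_{T_*-1}^T\cD\,dt\le C_T.
\]
For each $h$, choose $t_1\in[T_*-1,T_*]$ with $D(t_1)\le E^h(0)$. Lemma \ref{higher} on $[t_1,T]$ gives \eqref{H} on $[T_*,T]$. By Lemma \ref{compact}, the limit is regular there and satisfies the upper bound on $\rho$. The lower bound follows from $M\le\|\rho\|_{L^\infty}\cV$.

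For part III, we use the last statement of Lemma \ref{higher}. As long as $\rho\le2\|\rho_0\|_{L^\infty}$ and $t\le T_1$, \eqref{H} gives
\[
\int_0^t\|\Theta\|_{L^\infty}dt'\le Ct^{\frac14},\qquad\text{and hence}\qquad\rho\le\|\rho_0\|_{L^\infty}e^{Ct^{1/4}}.
\]
By continuity, these bounds and \eqref{H} hold on an interval $[0,T_0]$ independent of $h$. So the limit is regular on $[0,T_0]$. The trace of $\sigma$ vanishes by Lemma \ref{compact}. Finally, \eqref{vbound} gives $\rho(x,t)\le C_{\xi,T}\rho_0(x)$ for $x\ge\xi$ and $t\le T$, so the density vanishes at the boundary if it does so initially.\qed

\end{document}
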